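\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rz}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\jr}{\langle r\rangle}
\newcommand{\tu}{\tilde u}
\newcommand{\tO}{\widetilde O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Three Terms of the Relativistic Shift]{The Ground State Energy of Heavy Atoms: Three Terms of the Relativistic Shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the ground state energy of a large neutral atom in Chandrasekhar's model with its energy in Schr\"odinger's model. The difference has three asymptotic terms, of orders $Z^2$, $Z^{5/3}$, and $Z^{4/3}$, with a remainder that is smaller by a power of $Z$. This holds uniformly for all admissible coupling constants, the critical one included. The third coefficient is a regularized sum of the quantum defects of Chandrasekhar hydrogen. The proof does not require either energy to be known to this accuracy.
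\end{abstract}
\maketitle

\section{Introduction}

The energy of a neutral atom of large atomic number $Z$ has been determined term by term. Lieb and Simon \cite{LS} identified the leading term, of order $Z^{7/3}$, with the Thomas-Fermi energy. Scott's $Z^2$-correction is due to Hughes \cite{Hu} and to Siedentop and Weikard \cite{SW}. The $Z^{5/3}$-correction of Dirac and Schwinger was proved by Fefferman and Seco \cite{FS1,FS2,FS3}; see also \cite{Ba,GS,IvB}. Beyond that, shell effects are expected to produce oscillations of size $Z^{3/2}$ (C\'ordoba, Fefferman, and Seco \cite{CFS}).

For Chandrasekhar's relativistic kinetic energy, S\o rensen \cite{So} showed that the leading term does not change. Frank, Siedentop, and Warzel \cite{FSW} found that relativity lowers the energy by a multiple of $Z^2$, with remainder $o(Z^2)$. Solovej, S\o rensen, and Spitzer \cite{SSS} obtained this term independently, also for molecules, with remainder $O(Z^{2-1/30})$. The most precise result in the literature is that of Ivrii \cite{Iv}. Below the critical coupling he finds the $Z^{5/3}$-term, with remainder $O(Z^{5/3-\delta})$. At the critical coupling his remainder is $O(Z^{5/3})$.

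Physicists have gone one step further. Starting from Schwinger \cite{Sch}, Dmitrieva and Plindov \cite{DP} and Englert \cite{En,En2} treat relativity as a first order perturbation. This leads to a formula for the shift with three terms, the last of order $Z^{4/3}$. That order lies below the expected oscillations of the two energies which are being compared. We prove a formula of this type for the Chandrasekhar model, without expanding in the coupling constant.

Let $E^C_\kappa(Z)$ be the bottom of the spectrum of
\[
\sum_{j=1}^Z\Big(\sqrt{c^2p^2+c^4}-c^2-Z|x|^{-1}\Big)_j+\sum_{i<j}|x_i-x_j|^{-1}
\quad\text{in }\bigwedge^Z L^2(\rz^3,\mathbb C^q),
\]
defined according to Friedrichs. Here $\kappa:=Z/c\le\kappa_c:=2/\pi$, which is the condition for boundedness from below. Let $E^S(Z)$ be the same quantity for the kinetic energy $p^2/2$.

Two of our coefficients come from hydrogen. Put $r=|x|$ and
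\[
T_\kappa:=\kappa^{-2}\big(\sqrt{1+\kappa^2p^2}-1\big),\qquad T_0:=p^2/2 .
\]
Write the eigenvalues of $T_\kappa-1/r$ with angular momentum $l$ as $-1/(2\nu_{nl}^2)$, where $n=l+1,l+2,\dots$. The spectral shift of \cite{FSW} is
\[
s(\kappa)=\sum_{l\ge0}(2l+1)\sum_{n>l}\Big(\frac1{2\nu_{nl}^2}-\frac1{2n^2}\Big).
\]
The quantum defects and their regularized sum are
\begin{equation}\label{defect}
\mu_l(\kappa):=\lim_{n\to\infty}(n-\nu_{nl}),\qquad
d(\kappa):=\sum_{l\ge0}\big[(2l+1)\mu_l(\kappa)-\kappa^2\big].
\end{equation}
The other two coefficients come from the Thomas-Fermi potential $\Phi=r^{-1}-\rho_1*r^{-1}$, where $\rho_1=q(2\Phi)^{3/2}/6\pi^2$:
\[
a:=\int_{\rz^3}\frac{\rho_1}{r},\qquad
b:=\frac1{112\pi^2}\int_{\rz^3}\big[(2/r)^{7/2}-(2\Phi)^{7/2}\big].
\]

\begin{theorem}\label{main}
The limits and the series in \eqref{defect} converge uniformly in $\kappa\in(0,2/\pi]$. For every $q\in\mathbb N$ there is a $\delta>0$ such that, as $Z\to\infty$,
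\begin{equation}\label{eq:main}
E^C_\kappa(Z)=E^S(Z)-q\,s(\kappa)Z^2+q\,b\,\kappa^2Z^{5/3}+q\,a\,d(\kappa)Z^{4/3}+O(Z^{4/3-\delta}),
\end{equation}
uniformly in $\kappa\in(0,2/\pi]$.
\end{theorem}

We add some comments.
\begin{enumerate}
\item Together with the expansion of $E^S(Z)$, the theorem gives $E^C_\kappa(Z)$ through order $Z^{5/3}$ also for $\kappa=2/\pi$, the case left open in \cite{Iv}. It also shows that shell and correlation effects in the two models agree through order $Z^{4/3}$.
\item For $q=2$ one finds $qb\approx2.075$ and $a\approx1.794$. These are the second and third coefficients of the perturbative formula for Dirac electrons \cite[Section 9]{En2}. There the Darwin term makes the analogue of $d(\kappa)$ equal to $-\kappa^2/2$. In the present model, formal perturbation theory gives $d(\kappa)\sim-8\kappa^3/3\pi$ for small $\kappa$. We do not prove this, nor that $d$ is non-zero.
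\item Our $\delta$ is small and not optimal, and our remainder does not carry the expected factor $\kappa^2$. We expect the next term to oscillate. It should be the sawtooth sum in Section \ref{sec:sum}, presumably of size about $Z^{7/6}$. Its exact order is a lattice point problem like the Gauss circle problem.
\end{enumerate}

From \cite{FSW} we take the idea of studying the difference of the two energies directly and of comparing it with a one-particle spectral shift. That shift is expanded in Section \ref{sec:one}. In Section \ref{sec:many} we differentiate with respect to $\kappa$ and show that the many-particle difference equals the spectral shift up to $O(Z^{4/3-\delta})$.

Throughout, $Z$ is large and $\ep:=Z^{-1/3}$. Constants $C$, $c$ and those implied by $\lesssim$, $\asymp$, $O$ are independent of $Z$, $\kappa$, and all quantum numbers. The symbols $\lessapprox$ and $\tO$ allow in addition a fixed power of $\log Z$. Schatten norms are written $\|\cdot\|_1$, $\|\cdot\|_2$, and $A_\pm\ge0$ are the positive and negative parts of $A$.

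\section{Asymptotics of the Spectral Shift}\label{sec:one}

We measure lengths in units of $1/Z$ and energies in units of $Z^2$. Spin is dropped in this section. For a screening parameter $0\le\xi\le\ep$ let
\[
\phi=\phi_\xi:=\xi^2\Phi(\xi^2\,\cdot),\quad \phi_0:=1/r,\quad \phi_*:=\min(\phi,1),\quad h=h_{\kappa,\xi}:=T_\kappa-\phi_\xi .
\]
The atom corresponds to $\xi=\ep$. A \emph{channel} is a subspace with fixed angular quantum numbers $(l,m)$. We put $\ell:=l+\frac12$, so each value of $\ell$ belongs to $2\ell$ channels. The min-max values of $h$ in a channel are $\lambda_{nl}(\kappa,\xi)\le0$, $n>l$.

\begin{theorem}\label{shift}
Uniformly in $\kappa\in[0,\kappa_c]$,
\[
\tr(h_{\kappa,\ep})_--\tr(h_{0,\ep})_-=s(\kappa)-b\kappa^2\ep-a\,d(\kappa)\ep^2+\tO(\ep^{21/10}).
\]
\end{theorem}

In all proofs we assume $\kappa<\kappa_c$ and put $\sigma:=(\kappa_c-\kappa)^{1/2}$. This suffices for both theorems. As $\kappa\uparrow\kappa_c$ the forms decrease on a common core, so all min-max values converge to the critical ones. By Lemma \ref{qd} below, so do $s$ and $d$.

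\subsection{Reminder on the Potential and the Kinetic Energy}

We recall from \cite{Hi,LS} some properties of $y:=r\Phi$. Near $0$ it is a convergent power series in $\sqrt r$, with $y=1-ar+O(r^{3/2})$. Moreover $y\asymp(1+r)^{-3}$ and $-y'\asymp(1+r)^{-4}$. The functions $\mathsf a:=-ry'/y$ and $\mathsf b:=r^2y''/y$ tend to $3$ and $12$ at infinity, and $\mathsf b\le12$. Hence
\begin{equation}\label{tf}
0\le r^{-1}-\phi_\xi\le a\xi^2,\quad
\phi_\xi=r^{-1}-a\xi^2+O(\xi^3r^{1/2}),\quad
-\xi\partial_\xi\phi_\xi\asymp\min(\xi^2,\phi_\xi).
\end{equation}
In the variable $x=\log r$ the Thomas-Fermi equation reads
$\partial_x\mathsf a=\mathsf a+\mathsf a^2-\mathsf b$, $\partial_x\mathsf b=\mathsf b(3-\mathsf a)/2$.
So $\mathsf a$ and $\mathsf b$ extend to bounded holomorphic functions in a strip around the real axis. The upper bounds in \eqref{tf} persist there for the moduli, up to constants. Since $\mathsf a\to3$, the first equation forces $\mathsf a\le3$. Then $\partial_x^2\mathsf a=(1+2\mathsf a)\partial_x\mathsf a-\partial_x\mathsf b$ forces $\partial_x\mathsf a>0$.

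For $T=T_\kappa$ we use three known bounds:
\begin{equation}\label{known}
-Cn^{-2}\le\lambda_{nl}(\kappa,0)\le-\tfrac12n^{-2},\qquad |p|^{1/2}\lesssim h+C,\qquad \sigma^2T\lesssim h+C .
\end{equation}
The first is \cite[Theorem 2.2]{FSW2}. The second follows from the critical hydrogen inequality $|p|-2/(\pi r)\ge c|p|^{1/2}-C$ of \cite{SSS}, and the third from Kato's inequality.

In a channel, $p^2=2T+\kappa^2T^2\ge\ell^2r^{-2}$. As in \cite{FSW}, operator monotonicity gives the barrier inequality $T\gtrsim\min(\ell/r,\ell^2/r^2)$. For $\ell$ larger than a constant this implies
\begin{equation}\label{bar1}
T\le2h+C\min(\phi,\ell^{-2}),\qquad r^{-2}\lesssim\ell^{-2}(T+h^2),
\end{equation}
and $T\le2h$ if $\ell\ge C/\xi$. Consequently, in all channels,
\begin{equation}\label{bar2}
\jr^{-1}\lesssim h_++\ell^{-2},\qquad \jr^{-2}\lesssim h^2+\ell^{-4}.
\end{equation}

We introduce
\[
S:=(1+\tfrac12\kappa^2T)^{-1},\qquad S_1:=(1+\kappa^2T)^{-1},\qquad W:=T^2S_1=-2\,\partial T/\partial\kappa^2,
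\]
and write $\tu:=Su$. Let $-C\le\lambda\le0$, $w:=\lambda+\phi$, and $f:=(h-\lambda)u$. Since $T=\frac12p^2S$,
\begin{equation}\label{eqn}
p^2\tu=2(wu+f),\qquad u-\tu=\tfrac12\kappa^2S(wu+f).
\end{equation}
The operators $S$ and $S_1$ are convolutions with probability densities. These densities and their gradients are $O(e^{-|z|})$ for $|z|\ge\frac18$. Likewise $Tu=\mathrm{p.v.}\!\int(u-u(\cdot+z))\,d\Pi(z)$, with a positive measure satisfying $\int|z|^2e^{|z|}d\Pi\lesssim1$. Taylor's formula gives
\begin{equation}\label{comm}
\big|[T,\chi]u+\tfrac12\nabla\chi\cdot(1+S_1)\nabla\tu\big|\le\int|\chi(\cdot+z)-\chi-z\cdot\nabla\chi|\,|u(\cdot+z)|\,d\Pi .
\end{equation}
The localization formula of Lieb and Yau \cite{LY} gives
\begin{equation}\label{ims}
\langle\omega u,T\omega u\rangle\le\operatorname{Re}\langle\omega^2u,Tu\rangle+\tfrac12\iint|\omega(\cdot+z)-\omega|^2\,|u|\,|u(\cdot+z)|\,d\Pi .
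\end{equation}
For $\kappa=0$ these become the usual local formulae.

Call a weight $\omega>0$ \emph{slow} if $|\nabla\omega|\lesssim\omega/\jr$. The convolutions above are bounded on $L^2(\omega^2)$ for slow $\omega$, and they are local up to exponentially small tails. Away from the origin, the singularity of $w\in L^2_{\rm loc}$ is harmless in $S(wu)$. We use these facts without comment. Testing \eqref{eqn} with $\omega^2\tu$, and using Hardy's inequality for $r\le1$, we get
\begin{equation}\label{grad}
\|\omega\nabla\tu\|^2\lesssim\|\omega(\jr^{-1}+|\lambda|)^{1/2}u\|^2+\|\omega u\|\,\|\omega f\|\qquad(\omega\text{ slow}).
\end{equation}

\subsection{Estimates Near the Nucleus}

The point of the next lemma is that $\sigma^{-1}$ is integrable in $\kappa$.

\begin{lemma}\label{nuc}
One has $W\lesssim\sigma^{-1}(h^2+\phi_*^2)$ and $\min(p^4,|p|^{1/2})\lesssim h^2+\phi_*^2$. In channels with $l\ge1$, moreover, $T^2\lesssim h^2+\phi_*^2$ and $\|T^{1/2}S_1\phi u\|\lesssim\ell^{-1}\|Tu\|$.
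\end{lemma}

\begin{proof}
Fix a radial $\chi\in C_0^\infty$ equal to $1$ for $r\le2$. Since $\jr^{-4}\lesssim\phi_*$, \eqref{comm} and \eqref{grad} give
\begin{equation}\label{cut}
\|\chi u\|+\|[T,\chi]u\|+\|h\chi u\|\lesssim\|\phi_*u\|+\|\phi_*hu\| .
\end{equation}
Thus $\|T(1-\chi)u\|\lesssim\|hu\|+\|\phi_*u\|$. For the first three claims we may therefore assume that $u$ is supported in a fixed ball and $\|u\|+\|hu\|\le1$.

The second claim then follows from \eqref{known}. If $\kappa/\ell\le\frac12$, then $\phi$ has $T$-bound at most $\frac12$, so $\|Tu\|\lesssim1$. Since $W\le\kappa^{-2}T$, \eqref{known} leaves only the case $l=0$ with $\sigma$ small. In that case we must show $\langle u,r^{-1}u\rangle\lesssim\sigma^{-1}$.

Extend $U=ru$ to an odd function on $\rz$ and let $F=(|p|-\kappa/|r|)U$. Then $\|F\|\lesssim1$ and $F=O(r^{-2})$ at infinity. So $\hat F(\beta):=\int_0^\infty Fr^\beta dr$ is bounded and holomorphic for $|\operatorname{Re}\beta|<\frac14$, and square integrable on the imaginary axis. The operator $|p|$ maps the odd extension of $r^\beta$ to that of $\beta\cot(\pi\beta/2)r^{\beta-1}$. Hence
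\[
\big(\beta\cot(\pi\beta/2)-\kappa\big)\int_0^\infty Ur^{\beta-1}dr=\hat F(\beta),\qquad 0<\operatorname{Re}\beta<\tfrac14 .
\]
The first factor has a positive zero of size $\asymp\sigma$, where $\hat F$ must vanish. So $|\hat F(it)|\lesssim|t|+\sigma$. At $\beta=it$ the first factor is $\gtrsim\sigma^2+\min(t^2,1)$. Plancherel's theorem gives $\int|U|^2dr/r\lesssim\sigma^{-1}$.

For the last claim, split $u$ at $|p|=1/\kappa$. For the low part use Rellich's inequality $\|p^2u\|\ge(\ell^2-1)\|r^{-2}u\|$. It gives $\|\nabla(\phi u)\|\lesssim\ell^{-1}\|p^2u\|\lesssim\ell^{-1}\|Tu\|$. For the high part use $\|T^{1/2}S_1\|\le1/\kappa$ and $\|\phi u\|\le\ell^{-1}\|pu\|\lesssim\kappa\ell^{-1}\|Tu\|$.
\end{proof}

The next lemma reflects the fact that an electron crosses the ball $r\le R$ in time $R^{3/2}$. For Schr\"odinger operators, related zero-energy bounds appear in \cite{FoS}. Put
\[
\varrho:=r+\ell^2,\qquad \bar n:=(\xi^2+|\lambda|)^{-1/2}.
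\]

\begin{lemma}\label{mass}
Let $u$ lie in one channel, let $f=(h-\lambda)u$, and fix $k\ge1$.
\begin{enumerate}
\item[(a)] $\|\jr^{-k}u\|\lesssim\|\varrho^{-k}u\|+\|f\|$.
\item[(b)] If $e\ge\bar n^{-3}$, $\|u\|\le1$, and $\|f\|\le e$, then $\int_{r\le R}|u|^2\lesssim eR^{3/2}$ for $R\ge\ell^2$.
\item[(c)] If $\|u\|=1$, $f=0$, and $\lambda<0$, then $\|\jr^{-k}u\|^2\lesssim\bar n^{-3}\ell^{3-4k}$ and $\int r|u|^2\lesssim|\lambda|^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is trivial for bounded $\ell$. For large $\ell$, \eqref{ims} with $\omega=\jr^{1/2-k}$ gives
\[
\langle\omega u,(T-C/r)\omega u\rangle\le\|\jr^{-k}u\|\,\|f\|.
\]
Now insert the barrier inequality $T\ge(C+1)r^{-1}1_{r\le c\ell^2}$.

(b) Let $R_1=c_0e^{-2/3}$ and $R_0=C_0\ell^2$, where we first choose $c_0$ small and then $C_0$ large. We may assume $R_0\le R_1$. We have to show that
\[
M:=\sup_{R\ge R_0}R^{-3/4}\|u\|_{r\le R}\lesssim\sqrt e .
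\]
Only $R\le R_1$ needs to be considered.

By \eqref{eqn}, $(p^2-2w)\tu=\cS:=2f+\kappa^2wS(wu+f)$. On dyadic shells with $R_0/8\le R\le8R_1$ we have $\|\cS\|_{r\sim R}\lesssim e+R^{-5/4}M$. Substitute $z=\sqrt{8r}$ and $r\tu=(z/4)^{1/2}\psi(z)$, omitting the spherical harmonic. Then
\begin{equation}\label{ks}
\psi''+\mathsf q\psi=-(z/4)^{3/2}r\cS,\qquad \mathsf q:=rw-(4\ell^2-\tfrac14)z^{-2}.
\end{equation}
In our range, $\frac12\le\mathsf q\le1$ and $\mathsf q$ has bounded variation. The function $\cE=(|\psi'|^2+\mathsf q|\psi|^2)^{1/2}$ obeys $|\cE'|\lesssim|\mathsf q'|\cE+z^{3/2}|r\cS|$. By \eqref{grad}, $\cE\lesssim\sqrt e$ at some point with $r\sim R_1$. Gronwall's lemma gives
\[
\cE\lesssim\sqrt e+\sum_RR^{3/4}\|\cS\|_{r\sim R}\lesssim A:=\sqrt e+R_0^{-1/2}M .
\]
So $\|\nabla\tu\|_{r\sim R}\lesssim R^{1/4}A$. Let $u_1=\chi(\cdot/R)u$, with $\chi=1$ for $r\le1$ and $\chi=0$ for $r\ge2$, and let $f_1=(h-\lambda)u_1$. By \eqref{comm}, $\|f_1\|\lesssim R^{-3/4}A$. It remains to prove
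\begin{equation}\label{obs}
\|u_1\|\lesssim R^{3/2}\|f_1\|,
\end{equation}
for then $M\lesssim A$, and hence $M\lesssim\sqrt e$.

For each coordinate $x_j$ we have $Tx_ju_1=x_j(wu_1+f_1)-S_1\partial_ju_1$. By \eqref{grad} its norm is $\lesssim\|u_1\|+R\|f_1\|$. From $p^2=2T+\kappa^2T^2$ we obtain
\begin{equation}\label{dil}
X:=\|r\nabla u_1\|+\|u_1\|\lesssim R^{1/2}\|u_1\|+R\|f_1\|.
\end{equation}
Commuting with dilations gives the virial identity
\[
\langle u_1,(T+TS_1+r\phi')u_1\rangle=2\operatorname{Re}\langle f_1,(r\partial_r+\tfrac32)u_1\rangle .
\]
Here $T+r\phi'=h-\lambda+O(\bar n^{-2})$. Therefore
\[
\|\nabla\tu_1\|^2\le4\langle u_1,TS_1u_1\rangle\lesssim X\|f_1\|+c_0R^{-1}\|u_1\|^2 .
\]
On the other hand, $rw\ge\frac12$ on the support of $u_1$, so
\[
\tfrac12\|u_1\|^2\le\langle ru_1,Tu_1-f_1\rangle\lesssim X\|\nabla\tu_1\|+R\|u_1\|\,\|f_1\|.
\]
If $\|f_1\|=\beta R^{-3/2}\|u_1\|$ with $\beta\le1$, these bounds give $1\lesssim(\beta+c_0)^{1/2}+R^{-1/2}$. Thus $\beta\gtrsim1$, which is \eqref{obs}.

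(c) The first bound follows from (a) and (b). For the second, use \eqref{ims} with truncations of a weight that vanishes for $r\le1$ and equals $\sqrt r$ for $r\ge2$.
\end{proof}

\subsection{Turning Points and the Density of States}

In the rest of this section $x=\log r$. We write $\tu=r^{-1/2}v(x)$, again omitting the spherical harmonic. Then $r^2(p^2-2w)$ becomes $-\partial_x^2-Q$, where
\[
Q:=2r^2w-\ell^2 .\qquad\text{We also set}\qquad G:=r^2\phi+|\lambda|r^2+\ell^2 .
\]
Weights such as $G$ are always evaluated at $\operatorname{Re}x$.

The sign of $Q$ is that of $\Theta:=\log(2r^2\phi)-\log(2|\lambda|r^2+\ell^2)$. With $\mathsf t=2|\lambda|r^2/(2|\lambda|r^2+\ell^2)$ we have
\[
\Theta'=1-\mathsf a-2\mathsf t,\qquad \Theta''=-\partial_x\mathsf a-4\mathsf t(1-\mathsf t)\le0 .
\]
If $|\Theta''|$ is small, then $\mathsf a$ is near $0$ or $3$ and $\mathsf t$ is near $0$ or $1$. So $|\Theta'|+|\Theta''|\gtrsim1$. Also $\Theta'$ is bounded in a strip. Hence, if $\max Q>0$, then $Q$ has exactly two zeros $x_-<x_+$ in a strip of fixed width, and there
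\begin{equation}\label{zeros}
|Q|\asymp G\,\fd_-\fd_+,\qquad \fd_\pm:=\min(1,|x-x_\pm|).
\end{equation}
If $\max Q\le0$, let $x_\pm$ be the maximum point of $\Theta$. Then $-Q\gtrsim G\fd_-\fd_+$ on the real axis.

Let $\max Q>0$. The maximum of $r^2w$ is attained at $r\asymp\bar n^2$. Solving $Q=0$ on either side gives
\begin{equation}\label{geo}
r_-\asymp\ell^2,\quad r_+\asymp\bar n^2K,\quad G_+:=G(x_+)\asymp\bar n^2K^{-2},\qquad K^{-1}:=\ell/\bar n+(|\lambda|\bar n^2)^{1/4}.
\end{equation}
Moreover $1/G\lesssim1/\varrho+1/G_+$. The parameter $K\gtrsim1$ is large only for orbits reaching far into the tail of $\phi$.

\begin{lemma}\label{dos}
Let $\xi=\ep$. Then $\jr^{-3/2}\lessapprox|h|+\ep^3$. If $\ep^3\le e\lesssim\ell^{-2}$, then in each channel
\[
\|V1(|h|\le e)\|_2^2\lessapprox e/\ell,\qquad V:=(\phi_*^2+h_-^2)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $E=1(|h|\le e)$ with $\ep^3\le e\lesssim1$. By Lemma \ref{mass}, $\|\jr^{-1}E\|^2\lesssim e/\ell+e^2$, and $\|1_{r\le R}E\|^2\lesssim eR^{3/2}$ for all $R\ge1$. Summation over dyadic $R\le\ep^{-2}$ and dyadic $e$ gives the first claim.

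Now let $e\lesssim\ell^{-2}$. By \eqref{known}, $\tr h_-^2E\lesssim e^{3/2}\lesssim e/\ell$. Next,
\[
\|\phi_*E\|_2^2=\int\phi_*^2\,\sup_u|ru(r)|^2\,dr,
\]
where the supremum is over normalized $u$ in the range of $E$. For $r\le1$, \eqref{known}, \eqref{cut}, and \eqref{dil} give $\|r^{-1/4}\chi u\|^2+\|r\nabla(\chi u)\|^2\lesssim e/\ell$. Hence $|ru|^2\lesssim r^{-3/4}e/\ell$, which is integrable.

On a shell $r\sim R\ge1$, the squared norms of $u$ and $hu/e$ are $\lesssim m_R:=\min(1,eR^{3/2},eR^2/\ell)$. Since $\kappa^2S$ maps $L^2$ boundedly to $H^1$, \eqref{eqn} gives $|r(u-\tu)|^2\lesssim(R^{-2}+e^2)m_R$. This contributes $\tO(e/\ell)$. It also gives, in $L^2(dx)$ on the shell,
\[
\|v\|^2\lesssim R^{-2}m_R,\qquad \|v''+Qv\|^2\lesssim(1+eR^2)^2R^{-2}m_R .
\]
Consider an interval of length $L\le1$ with midpoint $x$. Suppose that on it either $Q\le-k^2$, or $Q\ge k^2$ and $|Q'|\lesssim Q/L$. Then
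\[
|v(x)|^2\lesssim L^{-1}\|v\|^2+Lk^{-2}\|v''+Qv\|^2 .
\]
In the first case this follows from the maximum principle. In the second it follows from Gronwall's lemma for $|v|^2+|v'|^2/Q$ if $QL^2\ge1$, and from Sobolev's inequality otherwise.

By \eqref{zeros} we may take $k^2\asymp G\fd^2$ and any $L\le c\fd$, where $\fd=\min\fd_\pm$. Optimizing in $L$ gives
\[
|v(x)|^2\lesssim\fd^{-1}R^{-2}m_R(1+eR^2G^{-1/2}).
\]
Where $\fd$ is less than a high power of $\ep$, we use Sobolev's inequality instead. Thus $\tu$ contributes
\[
\lessapprox\sum_R\phi(R)^2m_R(1+eR^2G^{-1/2})\lessapprox e/\ell .
\]
Here we used $G\ge R^2\phi$ for $R\ge\ell^2$ and $G\ge\ell^2$ otherwise.
\end{proof}

\subsection{Quantum Defects}

For an eigenfunction, \eqref{eqn} is a Klein-Gordon equation with a small source. With $\mathsf c:=[S,\phi]u$ and $Q_1:=\kappa^2r^2w^2$,
\begin{equation}\label{kg}
u=(1+\tfrac12\kappa^2w)\tu+\tfrac12\kappa^2\mathsf c,\qquad
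-v''-(Q+Q_1)v=\cR:=\kappa^2r^{5/2}w\,\mathsf c .
\end{equation}
Expand $\phi$ to first order in the kernel of $[S,\phi]$. The linear term is $\frac12\kappa^2\nabla\phi\cdot SS_1\nabla\tu$. So \eqref{grad} gives, for slow $\omega$,
\begin{equation}\label{src}
\|1_{r\ge1}\,\omega\,\mathsf c\|\lesssim\|\omega\jr^{-2}(\jr^{-1}+|\lambda|)^{1/2}u\|.
\end{equation}
Let $\vartheta$ be a smooth cut-off, equal to $0$ for $r\le1$ and to $1$ for $r\ge2$. The matching argument below is that of quantum defect theory \cite{Se}.

\begin{lemma}\label{qd}
The numbers $d_{nl}:=n-\nu_{nl}-\kappa^2\big(\frac1{2\ell}-\frac3{8n}\big)$ have limits $d_l$ as $n\to\infty$, and
\[
|d_{nl}|\lesssim\ell^{-3},\qquad |d_{nl}-d_l|\lesssim\ell^2n^{-1/2}.
\]
In particular, \eqref{defect} converges uniformly and $d(\kappa)=\sum_l2\ell d_l$.
\end{lemma}

\begin{proof}
Let $\xi=0$, and let $u$ be a real normalized eigenfunction with eigenvalue $\lambda=-1/2\nu^2$. By \eqref{known}, $\nu=\nu_{nl}\asymp n$.

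\emph{Large $\ell$.} We have $-Q-Q_1=k^2r^2-2\zeta r+\ell^2-\kappa^2$, where $\zeta=1+\kappa^2\lambda$ and $k^2=-2\lambda-\kappa^2\lambda^2$. By \eqref{kg}, \eqref{src}, and Lemma \ref{mass}(a), we have in $L^2(dx)$
\[
\|(\partial_x^2+Q+Q_1)\vartheta v\|\lesssim\ell^{-2}\|\varrho^{-1}u\|_{L^2(\rz^3)}\lesssim\ell^{-2}\|\vartheta v\|.
\]
The negative spectrum of the Morse operator $-\partial_x^2+k^2e^{2x}-2\zeta e^x$ consists of the points $-(\zeta/k-j-\frac12)^2$ with integer $0\le j<\zeta/k-\frac12$. Hence $\zeta/k=n-\kappa^2/2\ell+O(\ell^{-3})$, where the integer is identified by continuity in $\kappa$. Since $\zeta/k=\nu-3\kappa^2/8\nu+O(\nu^{-3})$, the first bound follows for large $\ell$.

\emph{Large $n$.} It remains to show, for $C\ell^4\le n<m\le2n$, that
\begin{equation}\label{cauchy}
\nu_{nl}-\nu_{ml}=n-m+O(\ell^2n^{-1/2}).
\end{equation}
Write \eqref{ks} as $\psi''+(1+\lambda r)\psi=r^{3/4}\cS'$. By Lemma \ref{mass}, on shells $r\sim R\ge n$,
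\[
\|u\|\lesssim u_R:=\min(n^{-3/2}R^{3/4},nR^{-1/2}),\qquad
\|\cS'\|_{L^2(dr)}\lesssim(\ell^2R^{-2}+n^{-4})u_R .
\]
By \eqref{grad}, $\|\psi'\|_{L^2(dr)}\lesssim R^{1/4}(R^{-1/2}+n^{-1})u_R$ on these shells. Integrate the derivative of $\psi'^2+(1+\lambda r)\psi^2$ from $r=n$ to infinity. At $r=n$ this gives
\begin{equation}\label{amp}
\psi'^2+(1+\lambda r)\psi^2=|\lambda|\int_n^\infty\psi^2dr+O(\ell^2n^{-7/2})\asymp n^{-3}.
\end{equation}

The decaying solution of the homogeneous equation is the Weber function $D_{2\nu-1/2}(z/\sqrt{2\nu})$. Recall that
\[
\frac{D_p'(0)}{D_p(0)}=\sqrt2\,\frac{\Gamma(1+p/2)}{\Gamma((1+p)/2)}\tan\frac{\pi p}2 .
\]
So, for $r\le n$, a suitable multiple $\psi_D$ equals $\cos(z-\pi\nu+\pi/4)+O(n^{-1/2})$ in the $C^1$ sense. The same energy identity shows that $|\psi_D|\lesssim1$ for $r\le\nu^2$ and that $\int\psi_D^2dr\lesssim n^2$. Hence the Wronskian of $\psi$ and $\psi_D$ at $r=n$ is
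\[
\lesssim\int_n^\infty r^{1/4}|\psi_D\cS'|\,dr\lesssim\ell^2n^{-2}.
\]

Finally, take the eigenfunctions $u_n\perp u_m$. By Green's formula on $\{r>n\}$, \eqref{eqn}, and orthogonality, the Wronskian of $\psi_n$ and $\psi_m$ at $r=n$ is
\[
\lesssim n^{-2}\int_{r\le n}|u_nu_m|+\sum_{R\ge n}(R^{-2}+n^{-4})u_R^2\lesssim n^{-7/2}.
\]
In view of \eqref{amp}, the Cauchy data of $\psi_n$, $\psi_m$, and the two Weber functions are parallel up to angles $O(\ell^2n^{-1/2})$. So $\sin\pi(\nu_{nl}-\nu_{ml})=O(\ell^2n^{-1/2})$. Continuity in $\kappa$ gives \eqref{cauchy}.
\end{proof}

\subsection{An Adiabatic Invariant}

Let $\max Q>0$. By $\oint$ we denote integration in $x$ over a contour surrounding $[x_-,x_+]$ at a small fixed distance, normalized by $\oint FQ^{-1/2}=\pi^{-1}\int_{x_-}^{x_+}FQ^{-1/2}dx$. Define
\[
\cA_0:=\oint Q^{1/2},\quad \cA_1:=\frac12\oint r^2w^2Q^{-1/2},\quad \cA_2:=-\frac1{32}\oint Q'^2Q^{-5/2},
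\]
and $\cA(\lambda,\xi):=\cA_0+\kappa^2\cA_1+\cA_2$. This is the radial action with its first relativistic correction and Dunham's correction \cite{Du}. If $\max Q\le0$, we put $\cA_0=0$. By \eqref{zeros} and \eqref{geo},
\begin{equation}\label{size}
\cA_0\lesssim\bar n,\quad|\cA_1|+|\cA_2|\lesssim\ell^{-1},\quad \tau:=\partial_\lambda\cA_0=\oint r^2Q^{-1/2}\asymp r_+^2G_+^{-1/2}\asymp\bar n^3K^3 .
\end{equation}
For $\xi=0$ and $\lambda=-1/2\nu^2$, residues give
\begin{equation}\label{coul}
\cA_0=\nu-\ell,\qquad \cA_1=\frac1{2\ell}-\frac3{8\nu},\qquad\cA_2=0 .
\end{equation}
The next lemma says that an eigenvalue nearly keeps its value of $\cA$ when the screening is switched on. This carries the quantum defects over from hydrogen to the atom.

\begin{lemma}\label{adia}
Let $C\le n\lesssim1/\ep$ and $\lambda=\lambda_{nl}(\kappa,\xi)<0$, and assume $K\lesssim\ep^{-1/4}$. Then $\max Q>0$ and
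\[
|\cA(\lambda,\xi)-\cA(\lambda_{nl}(\kappa,0),0)|\lesssim\ep^2\tau\,\Xi,\qquad \Xi:=n^{-3}\ell^{-1}+K^4n^{-4}.
\]
In particular, $\cA_0(\lambda,\xi)=n-\ell+O(1/\ell)$.
\end{lemma}

\begin{proof}
We let the screening parameter increase from $0$ to $\xi$. Along the way $|\lambda|$ decreases, and $\bar n\asymp n$ by \eqref{tf} and \eqref{known}. So $K$ and $\tau$ are at most a constant times their final values. A dot denotes $\xi^{-1}d/d\xi$, so that $|\dot w|\lesssim1$ in the strip.

It suffices to prove $|\dot\cA|\lesssim\tau\Xi$ as long as $\max Q>0$. Indeed, $\ep^2\tau\Xi\lesssim1/\ell$. So \eqref{size}, \eqref{coul}, and Lemma \ref{qd} then give $\cA_0=n-\ell+O(1/\ell)\ge\frac14$, and $\max Q$ stays positive. Note that $\Xi\asymp n^{-3}\ell^{-1}+G_+^{-2}$.

\emph{Step 1: a transport equation.} Consider the skew-symmetric operators
\[
\cL_0g:=2Qg'+Q'g,\qquad \cL_1g:=\tfrac12g'''+2Q_1g'+Q_1'g,
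\]
and the weights $m_j:=\varrho^3r^{-1}(1/\varrho+1/G_+)^j$. Let $F$ be holomorphic in the strip and real on the axis, with $|F|\lesssim m_j$ for $j=0$ or $1$. Put
\[
\bar F:=\tau^{-1}\oint FQ^{-1/2},\qquad g:=\tfrac12Q^{-1/2}\int_{x_-}^x(F-\bar Fr^2)Q^{-1/2}.
\]
The last integral vanishes at $x_+$, so $g$ is holomorphic across both turning points. It solves $\cL_0g=F-\bar Fr^2$. We claim that, in a slightly smaller strip,
\begin{equation}\label{sol}
|\bar F|\lesssim G_+^{-j},\qquad |g|\lesssim m_j/G,\qquad|\cL_1g|\lesssim m_{j+1}.
\end{equation}

The function $m_jG^{-1/2}$ increases, up to constants, at a fixed exponential rate as one moves away from $x_-$. With \eqref{zeros} this gives the first bound. It also gives the second at a fixed distance from $x_\pm$. No logarithm arises when $x_\pm$ are close, because $F-\bar Fr^2$ has a zero between them. Near $x_\pm$ we use the maximum principle. The third bound follows from Cauchy's estimates and $|Q_1|\lesssim1+|\lambda|G$.

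Apply this to $F_0:=\dot Q$ with $j=0$, obtaining $g_0$. Apply it again to $F_1:=\dot Q_1-\cL_1g_0$ with $j=1$, obtaining $g_1$. With $g=g_0+g_1$,
\begin{equation}\label{dec}
\dot Q+\dot Q_1=(\cL_0+\cL_1)g-\cL_1g_1+(\bar F_0+\bar F_1)r^2 .
\end{equation}

\emph{Step 2: the quantum average.} Let $u$ be the real normalized eigenfunction. Lemma \ref{mass}(c) gives, for every fixed $k$,
\begin{equation}\label{mom}
\int(\varrho/\jr)^k(\jr^{-2}+\lambda^2)u^2\lesssim n^{-3}\ell^{-1}.
\end{equation}
We integrate \eqref{dec} against $\vartheta v^2dx$. By \eqref{grad} and \eqref{mom}, all terms containing derivatives of $\vartheta$ are $O(\Xi)$.

By \eqref{kg} and \eqref{src}, the left side gives
\[
2\int\vartheta\,\dot w(1+\kappa^2w)\tu^2=2\int\dot w\,u^2+O(\Xi).
\]
The last integral vanishes by the Feynman-Hellmann formula. For the first term on the right we use the hypervirial identity
\[
\int v^2(\cL_0+\cL_1)(\vartheta g)\,dx=\int\big(2\vartheta gv'-(\vartheta g)'v\big)\cR\,dx .
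\]
Since $r^2|w|\lesssim G$, this is $\lesssim\int_{r\ge1}(\varrho/r)^3(r|\nabla\tu|+|\tu|)|\mathsf c|$, the integral being over $\rz^3$. That is $O(\Xi)$ by \eqref{grad}, \eqref{src}, and \eqref{mom}. The second term is $\lesssim\int\vartheta m_2v^2dx\lesssim\Xi$. Finally, $\int\vartheta r^2v^2dx\ge\frac12$. Hence
\[
|\bar F_0+\bar F_1|\lesssim\Xi,\qquad |\bar F_0|\lesssim\Xi+1/G_+ .
\]

\emph{Step 3: the classical average.} On the contour let
\[
k_0=Q^{-1/2},\qquad k_1=-\tfrac12Q_1Q^{-3/2}-\tfrac12Q^{-5/4}(Q^{-1/4})'' .
\]
Differentiation shows that $\cL_0k_1+\cL_1k_0=0$ and $2\dot\cA=\oint[\dot Q(k_0+k_1)+\dot Q_1k_0]$. By skew-symmetry, $\oint k_0\cL_1g_0=-\oint k_1\cL_0g_0$. Therefore
\[
2\dot\cA=\tau(\bar F_0+\bar F_1)+\bar F_0\oint r^2k_1 .
\]
Since $|k_1|\lesssim G^{-3/2}$, the last integral is $O(\tau/G_+)$. Thus $|\dot\cA|\lesssim\tau\Xi$.
\end{proof}

The lemma yields a counting rule. Let $\xi\asymp\ep$, let $\lambda\le0$ have $K\lesssim\ep^{-1/4}$, and let $n\ge C$. Then
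\begin{equation}\label{count}
\begin{aligned}
n-\ell<\cA_0(\lambda,\xi)-C/\ell&\ \Longrightarrow\ \lambda_{nl}(\kappa,\xi)<\lambda,\\
n-\ell>\cA_0(\lambda,\xi)+C/\ell&\ \Longrightarrow\ \lambda_{nl}(\kappa,\xi)\ge\lambda .
\end{aligned}
\end{equation}
For the first line, increase the screening until the eigenvalue approaches $\lambda$, and use that $\cA_0$ decreases in $\xi$. For the second, monotonicity in $n$ reduces matters to $n\lesssim1/\ep$. In particular, all eigenvalues $\le-\ep^3$ have $n\lesssim1/\ep$.

By scaling, $z_\ell:=\cA_0(0,\ep)=\ep^{-1}\mathcal F(\ep\ell)$, where
\[
\mathcal F(t):=\pi^{-1}\int(2\Phi-t^2r^{-2})_+^{1/2}dr .
\]
This function is Lipschitz by \eqref{zeros}. The aperiodicity theorem of Fefferman and Seco \cite{FS1} states that $|\mathcal F''|\ge c>0$ on the interval where $\mathcal F>0$. Van der Corput's second derivative test and the Erd\H os-Tur\'an inequality (see \cite{KN}) then give:
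\begin{equation}\label{disc}
\text{on every interval where $z_\ell>0$, the $z_\ell$ have discrepancy $O(\ep^{-2/3})$ modulo $1$.}
\end{equation}
Here the discrepancy is not divided by the number of points. It follows that most channels have a gap at the Fermi level, in the following sense.

\begin{lemma}\label{gap}
Let $\xi=\ep$ and $\ep^{1/4}\le\theta\le c$. For all but $O(\theta/\ep)$ values of $\ell$ one has $\phi_*^2\lesssim\theta^{-9}\ep|h|+h^2$.
\end{lemma}

\begin{proof}
By \eqref{disc} we may assume $\ell\ge\theta/\ep$ and $\operatorname{dist}(z_\ell+\frac12,\mathbb Z)\ge\theta$. Then $K\lesssim1/\theta$. By Lemma \ref{adia} and \eqref{size}, all negative eigenvalues are $\le-c\theta^4\ep^3$.

Let $U=\phi_{\xi'}-\phi_\ep$ with $\xi'=\ep(1-\theta^5\ep)$. By \eqref{tf}, $U\asymp\theta^5\ep\min(\ep^2,\phi)$. So $U\le\frac12|h|$ on the negative spectral subspace. Passing to $\xi'$ changes $z_\ell$ by $O(\theta^5)$. By \eqref{count}, $h-U$ and $h$ have the same number of negative eigenvalues.

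If $g$ lies in the negative subspace and $f$ is orthogonal to it, then
\[
\langle g+f,(h-U)(g+f)\rangle\le\langle g,(h+U)g\rangle+\langle f,(h-\tfrac12U)f\rangle .
\]
So $\langle f,Uf\rangle\le2\langle f,hf\rangle$, for otherwise $h-U$ would have one more negative eigenvalue. Altogether $U\le4|h|$. Now use \eqref{bar1} and $\min(\phi,\ell^{-2})\lesssim\theta^{-7}\ep^{-1}U$.
\end{proof}

\subsection{Summation of the Level Shifts}\label{sec:sum}

\begin{proof}[Proof of Theorem \ref{shift}]
Let $\Delta_{nl}(\xi):=\lambda_{nl}(0,\xi)-\lambda_{nl}(\kappa,\xi)$. We have to compute $\sum2\ell\,\Delta_{nl}(\ep)$, and we know that $\sum2\ell\,\Delta_{nl}(0)=s(\kappa)$.

\emph{Step 1: levels near zero.} Put $L=\ep^{-7/9}$ and $e_*=\ep^{26/9}$. Define
\[
z^*_\ell:=\cA_0(-e_*,\ep)\ \text{ for }\ell\le L,\qquad z^*_\ell:=(z_\ell-\ep^{1/3})_+\ \text{ for }\ell>L,
\]
and $\Omega:=\{(n,l):n-\ell\le z^*_\ell\}$. On $\Omega$ both eigenvalues are negative and $K\lesssim\ep^{-2/9}$. Outside $\Omega$ we have $n\gtrsim1/\ep$.

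By Lemmas \ref{nuc} and \ref{dos}, $\tr W1(-e\le h<0)\lessapprox\sigma^{-1}e/\ell$ in a channel. Integration over $\kappa^2$ bounds the total shift of the levels that stay above $-e$. For $\ell\le L$ the levels outside $\Omega$ stay above $-2e_*$, so they contribute $\tO(Le_*)=\tO(\ep^{19/9})$. For $\ell>L$ they stay above $-\ep^3$. By \eqref{count} and \eqref{disc} they are non-zero for only $O(\ep^{-2/3})$ such $\ell$, so they contribute $\tO(\ep^{7/3})$.

\emph{Step 2: a single level.} Fix $\alpha_0\in[0,z_\ell^*]$, put $n=\alpha_0+\ell$, and let $\xi\in\{0,\ep\}$. Let $\lambda^0$ solve $\cA_0=\alpha_0$. With the contour kept fixed, the $\cA_j$ are holomorphic for $|\lambda-\lambda^0|\le cG_+/r_+^2\asymp n^{-2}K^{-4}$, and \eqref{size} persists there. By Rouch\'e's theorem, the equation $\cA_0+\beta_1\cA_1+\beta_2\cA_2=\alpha$ has a unique solution $\Lambda_\xi(\alpha,\beta_1,\beta_2)$ in this disc, provided
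\[
|\alpha-\alpha_0|+(|\beta_1|+|\beta_2|)/\ell\le c'n/K .
\]
By Cauchy's estimates, its derivatives of order $1\le j\le3$ in $(\alpha,\beta_1/\ell,\beta_2/\ell)$ are $O(n^{-2-j})$. If $\ep n$ is small, \eqref{tf} gives $\Lambda_\ep-\Lambda_0=a\ep^2+O(\ep^3n)$ on such a domain. So in all cases the derivatives of order $j$ of $\Lambda_\ep-\Lambda_0$ are $O(\ep^3n^{1-j})$.

Let $(n,l)\in\Omega$ and $n\ge\ep^{-1/5}$. By Lemma \ref{adia},
\[
\lambda_{nl}(\kappa,\xi)=\Lambda_\xi(\alpha_\kappa,\kappa^2,1)+O(\ep^2\Xi),\qquad \alpha_\kappa:=\cA(\lambda_{nl}(\kappa,0),0).
\]
By \eqref{coul}, $\alpha_\kappa=n-\ell-d_{nl}+O(n^{-2}\ell^{-1})$. At $\beta=0$ we have $\partial_\alpha\Lambda=1/\tau$ and $\partial_{\beta_j}\Lambda=-\cA_j/\tau$. Taylor's formula for $\Lambda_\ep-\Lambda_0$ gives
\begin{equation}\label{level}
\Delta_{nl}(\ep)-\Delta_{nl}(0)=\Big[\frac{\kappa^2\cA_1+d_{nl}}{\tau}\Big]_{\xi=0}^{\xi=\ep}+O\Big(\frac{\ep^3}{n\ell^2}+\ep^2\Xi\Big).
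\end{equation}
The bracket is evaluated where $\cA_0=n-\ell$. Since $K\asymp1$ unless $n\asymp1/\ep$, the errors sum to $O(\ep^{11/5}+\ep^{19/9})$.

For $n\le\ep^{-1/5}$, the Feynman-Hellmann formula and Lemma \ref{mass}(c) give $\lambda_{nl}(\kappa,\ep)=\lambda_{nl}(\kappa,0)+a\ep^2+O(\ep^3n)$. So \eqref{level} holds with error $O(\ep^3n)$, which sums to $O(\ep^{11/5})$.

Outside $\Omega$ we use $\Delta_{nl}(0)=(\kappa^2\cA_1+d_{nl})/\tau|_{\xi=0}+O(n^{-4}\ell^{-2})$. These errors sum to $\tO(\ep^3)$. Finally, replacing $d_{nl}$ by $d_l$ costs
\[
\sum\ell\,\min(\ep^3,n^{-3})\min(\ell^{-3},\ell^2n^{-1/2})\lesssim\ep^{21/10}.
\]

\emph{Step 3: the sum over $n$.} Let $f_\xi(\alpha)$ be the value of $(\kappa^2\cA_1+d_l)/\tau$ where $\cA_0=\alpha$. Put $f=1_{[0,z^*_\ell]}f_\ep-f_0$. We have shown that the spectral shift equals
\[
s(\kappa)+\sum_l2\ell\sum_{j\ge0}f(j+\tfrac12)+\tO(\ep^{21/10}).
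\]
Away from the jump, $|f^{(k)}(\alpha)|\lesssim\ell^{-1}n^{-k}\min(\ep^3,n^{-3})$ for $k\le2$, where $n=\alpha+\ell$. Euler's summation formula gives
\[
\sum_jf(j+\tfrac12)=\int_0^\infty f+f_\ep(z^*_\ell)\big(\lfloor z^*_\ell+\tfrac12\rfloor-z^*_\ell\big)+O\big(\ell^{-2}\min(\ep^3,\ell^{-3})\big).
\]
We have $\ell f_\ep(z_\ell^*)=O(\ep^3)$, and its part containing $d_l$ is $O(\ep^3\ell^{-2})$. For $\ell>L$ the other part has $\ell$-derivative $O(\ep^3/\ell)$, since Step 2 also allows complex changes of $\ell$ by $c\ell$. By \eqref{disc} and partial summation, the sawtooth terms contribute $\tO(\ep^3L+\ep^{7/3})$.

We extend the integral of $f_\ep$ up to $z_\ell$. The total cost is $O(Le_*+\ep^{7/3})$. Since $d\alpha=\tau\,d\lambda$, the integral of $f$ then becomes
\[
\kappa^2\big(I_\ep(\ell)-I_0(\ell)\big)+d_l\big(-a\ep^2+O(\min(\ep^3\ell,\ep^2))\big),\qquad I_\xi(\ell):=\int\cA_1\,d\lambda .
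\]
Here $\lambda$ runs over the negative energies with $\max Q>0$, and the factor of $d_l$ is the difference of the depths of the two potential wells. Summed with the weights $2\ell$, the second term gives $-a\,d(\kappa)\ep^2+\tO(\ep^3)$.

\emph{Step 4: the sum over $\ell$.} With $t=(2r^2\phi_\xi)^{1/2}$ one has
\[
I_\xi(\ell)=\int r^{-4}t^5k(\ell/t)\,dx,\qquad k(u):=\frac1{8\pi}\int_0^{(1-u^2)_+^{1/2}}(p^2+u^2)^2dp .
\]
Since $\int_0^12uk(u)\,du=1/28\pi$, we write $\sum_l2\ell k(\ell/t)=t^2/28\pi+\cE(t)$. The midpoint rule gives $|\cE(t)|\lesssim\min(t^2,t^{1/2})$. The main term contributes exactly $-b\ep$ to $\sum2\ell(I_\ep-I_0)$.

The region $r\ge c\ep^{-2}$ contributes $O(\ep^{5/2})$ to the integrals containing $\cE$. For $r\le c\ep^{-2}$ we use $t$ as the variable. By the series for $y$,
\[
r^{-4}t^5dx=\big(32t^{-4}-48a\xi^2t^{-2}+O(\xi^3t^{-1})\big)dt .
\]
The first term cancels in the difference. There is no contribution from $r=0$, where the two functions $t$ differ by $O(t^3)$. We are left with $-48a\ep^2\int_0^\infty t^{-2}\cE\,dt+O(\ep^{5/2})$. This integral vanishes. Indeed, the midpoint rule for a $C^1$ function gives, as $R\to\infty$,
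\[
\int_0^Rt^{-2}\sum_l2\ell k(\ell/t)\,dt=2\sum_l\int_{\ell/R}^\infty k(u)\,du=\frac R{28\pi}+o(1).
\]
This completes the proof.
\end{proof}

\section{Proof of the Main Result: Variation of the Velocity of Light}\label{sec:many}

From now on $\xi=\ep$ and traces include spin. Let $P=P_\kappa:=1(h<0)$, and let $\rho:=q(2\phi)^{3/2}/6\pi^2$ be the Thomas-Fermi density. Then $\int\rho=Z$ and $\phi=r^{-1}-\ep^3\rho*r^{-1}$. In our units the electron repulsion carries the factor $\ep^3$.

\subsection{The Renormalized Hamiltonian}

We use a smooth version of the decomposition of Fefferman and de la Llave \cite{FL}. Fix a smooth radial $g$ with $1_{r\le1/2}\le g\le1_{r\le1}$. For $B=(z,t)$ let $g_B=g((\cdot-z)/t)$. With $dB=\mathrm{const}\,t^{-5}dt\,dz$, scaling gives
\[
|x-y|^{-1}=\int_{t\ge1}g_B(x)g_B(y)\,dB+v_{\rm sr}(x-y),\qquad 0\le v_{\rm sr}\le r^{-1}1_{r\le2}.
\]
All $B$-integrals are over $t\ge1$. Put
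\[
N_B:=\sum_jg_B(x_j),\quad N_B':=\sum_jg_B(x_j)^2,\quad \rho_B:=\int g_B\rho,\quad F_B:=N_B-\rho_B .
\]
We omit $v_{\rm sr}$ from the repulsion until Lemma \ref{short}. The Hamiltonian is then $H-\tr h_--\frac12\ep^3\int\rho_B^2\,dB$, where $H:=\cK+\cI$ and
\[
\cK:=\sum_jh_j+\tr h_-\ge0,\qquad
\cI:=\frac{\ep^3}2\int(F_B^2-N_B')\,dB-\ep^3\sum_jv_{\rm sr}*\rho\,(x_j).
\]
Note that $v_{\rm sr}*\rho\lesssim\jr^{-3/2}$. Let $e_N(\kappa)$ be the bottom of the spectrum of $H$ for $N$ particles. It does not increase with $N$. We shall show that $e_Z$ hardly depends on $\kappa$.

Let $D(f)=\frac12\iint f(x)f(y)/|x-y|$ and $X(\gamma)=\frac12\iint|\gamma(x,y)|^2/|x-y|$, and let $\rho_\gamma$ be the density of $\gamma$. We need two facts about the Schr\"odinger operator.

\begin{proposition}\label{nr}
There is an $\alpha>0$ such that $D(\rho_{P_0}-\rho)\lesssim\ep^{-2+\alpha}$, and such that $\tr1(h_{0,\ep}<-e)=Z(1+O(\ep^\alpha))$ for $0\le e\le\ep^{5/2}$.
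\end{proposition}

In the original units, the first bound reads $O(Z^{5/3-\alpha/3})$. It is the density estimate of Fefferman and Seco \cite{FS2,FS3}; see also \cite[Chapter 25]{IvB} and \cite[Proposition 3.13]{Iv}. The second is Weyl's law with a power remainder. In the next two lemmas $\alpha$ is decreased finitely many times.

\begin{lemma}\label{upper}
One has $e_Z(0)\le-\ep^3X(P_0)+\ep^{1+\alpha}$.
\end{lemma}

\begin{proof}
Take a smooth partition $\chi^2+\tilde\chi^2=1$ at radius $\ep^{-2}R$, with $\chi$ the inner function and $R^{-7}=C\ep^{2+\alpha}$. Let $\gamma=\chi P_0\chi$. We have
\[
\int\tilde\chi^2\rho\asymp\ep^{-3}R^{-3},\qquad \Big|\int\chi^2(\rho_{P_0}-\rho)\Big|\lesssim\ep^{-2+\alpha/2}R^{1/2}.
\]
So $\tr\gamma\le Z$ if $C$ is large. By Lieb's variational principle \cite{Li},
\[
e_Z(0)\le\tr h(\gamma-P_0)+\ep^3D(\rho_\gamma-\rho)-\ep^3X(\gamma).
\]
Localization and the Lieb-Thirring inequality bound the first term by $C\ep(R^{-2}+R^{-7})$. Multiplication by $\chi^2$ is bounded in the Coulomb norm, so $D(\rho_\gamma-\rho)\lesssim\ep^{-2+\alpha}$. The Lieb-Thirring inequality also gives $\int\rho_{P_0}^{5/3}\lesssim\tr p^2P_0\lesssim\ep^{-1}$. By Hardy's inequality,
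\[
X(P_0)-X(\gamma)\lesssim\|\tilde\chi P_0\|_2\|pP_0\|_2\lesssim\ep^{-2+\alpha/2}.\qedhere
\]
\end{proof}

\subsection{Charge Fluctuations}

The next lemma is a correlation inequality in the spirit of Bach \cite{Ba} and of Graf and Solovej \cite{GS}, in which a positive remainder is kept. We write $\gamma$ for the one-particle density matrix of a state $\Psi$, and $\langle\cdot\rangle$ for expectations in it.

\begin{lemma}\label{corr}
Let $\Psi$ have $Z$ or $Z+1$ particles and $\langle H\rangle\le1$. Put $\Delta_B:=\langle F_B^2-N_B'\rangle_+$. Then $\tr\jr^{-3/2}\gamma\lessapprox1$ and
\[
\langle H\rangle\ge\langle\cK\rangle+\frac{\ep^3}2\int\Delta_B\,dB-\ep^3X(P_0)-\ep^{1+\alpha}.
\]
\end{lemma}

\begin{proof}
\emph{A priori bounds.} With $\cM^2:=\int F_B^2\,dB$ we have
\begin{equation}\label{ons}
H\ge\cK+\tfrac12\ep^3\cM^2-C .
\end{equation}
So $\langle\cK\rangle\lesssim1$. Let $P'=1(h\le-\ep^3)$. By \eqref{count} and Lemma \ref{mass}, $\tr\jr^{-3/2}P'\lessapprox\sum_{n\lesssim1/\ep}n^{-1}\lessapprox1$. On the complement of $P'$, Lemma \ref{dos} gives $\jr^{-3/2}\lessapprox h_++\ep^3$. This proves the first claim.

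Let $E=1(h<-\ep^{5/2})$. Since $h\le h_{0,\ep}$, we have $\tr E\ge Z(1-C\ep^\alpha)$. By Theorem \ref{shift}, $\tr h(P_0-P)\lesssim1$. So both $\tr E(1-\gamma)$ and $\tr E(1-P_0)$ are $O(\ep^{-5/2})$. Now
\[
\|\gamma^{1/2}P_0\|_2\ge\|E\|_2-\|E(1-\gamma^{1/2})\|_2-\|E(1-P_0)\|_2 .
\]
It follows that
\[
\cN:=\tr\Gamma\lesssim Z\ep^\alpha,\qquad \Gamma:=P_0^\perp\gamma P_0^\perp+P_0(1-\gamma)P_0\ge(\gamma-P_0)^2 .
\]

\emph{Large and small balls.} It remains to bound $\int\langle F_B^2-N_B'\rangle_-\,dB$ by $2X(P_0)+\ep^{-2+\alpha'}$ for some $\alpha'>0$. Let $\beta=\alpha/4$. Radii $t\ge\ep^{-1-\beta}$ contribute at most $\int\langle N_B'\rangle\,dB\lesssim\ep^{-2+\beta}$. For $t\le\ep^{-1+\beta}$ we use $F_B^2-N_B'\ge-2\rho_BN_B$, and $\rho_B\lesssim t^3\jr^{-3/2}$ on the support of $g_B$. These radii contribute $\tO(\ep^{-2+2\beta})$.

\emph{Intermediate balls.} Write $g=g_B$ and
\[
A=P_0gP_0^\perp,\quad n=\tr gP_0,\quad m=\tr g\Gamma,\quad v=\|A\|_2^2=\tr g^2P_0-\tr gP_0gP_0\le n .
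\]
Let $\hat A=\sum_jA_j$, and let $\fa^*$, $\fa$ be the creation and annihilation operators. For an orthonormal basis $(f_i)$,
\[
\hat A=\sum_i\fa^*(P_0g^{1/2}f_i)\,\fa(P_0^\perp g^{1/2}f_i).
\]
Hence $\|\hat A\Psi\|\le\sqrt{nm}$. Since $\langle[\hat A,\hat A^*]\rangle\le v$, also $\|\hat A^*\Psi\|\le\sqrt v+\sqrt{nm}$. Therefore
\[
v-2\sqrt{nm}\le|\tr[A,g]\gamma|=|\langle[\hat A,F_B]\rangle|\le\|F_B\Psi\|\,(\sqrt v+2\sqrt{nm}).
\]
This gives $\langle F_B^2\rangle\ge v-4\sqrt{nm}-8nm^{2/5}$ for $m\le1$. For $m\ge1$ that bound is trivial. Also $\langle N_B'\rangle\le\tr g^2P_0+2\sqrt{nm}+m$. Thus
\[
\langle F_B^2-N_B'\rangle_-\le\tr gP_0gP_0+C(m+\sqrt{nm}+nm^{2/5}).
\]
The first term integrates to at most $2X(P_0)$. By H\"older's inequality the others give
\[
\lesssim\ep^{1-\beta}(\cN+\sqrt{Z\cN})+\ep^{-(1+\beta)/5}\|\rho_{P_0}\|_{L^{5/3}}\,\cN^{2/5}\lesssim\ep^{-2+\alpha/4}.\qedhere
\]
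\end{proof}

We now fix $\alpha\le1/10$ such that both lemmas hold. Until the end of the proof we assume
\begin{equation}\label{hyp}
e_Z(\kappa)\le-\ep^3X(P_0)+2\ep^{1+\alpha}.
\end{equation}

By a \emph{ground state} we mean a unit vector in the spectral subspace of $H$ for $[e_N,e_N+\epsilon']$. Here $\epsilon'$ tends to zero at fixed $Z$ and $\kappa$, and we omit errors that vanish with $\epsilon'$. Expectations and squared norms are averaged over all rotations of $\Psi$. Then $\gamma$ leaves the channels invariant. For ground states with $N\in\{Z,Z+1\}$, \eqref{hyp} and Lemma \ref{corr} give
\begin{equation}\label{apri}
\langle\cK\rangle\lesssim\ep^{1+\alpha},\qquad\int\Delta_B\,dB\lesssim\ep^{-2+\alpha}.
\end{equation}

The next lemma controls how far the field felt by one electron differs from the mean field. Its first part is modelled on the second moment sum rule of many-body theory.

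\begin{lemma}\label{fluc}
Let $\eta:=\ep^{2+\alpha/3}$. For these ground states,
\[
\|[\cI,\fa^*(f)]\Psi\|+\|[\cI,\fa(f)]\Psi\|\le\eta\,\|\jr^{-1/2}f\|,\qquad \tr h_+^2\gamma\lessapprox\ep^{5/2}.
\]
\end{lemma}

\begin{proof}
\emph{The commutators.} With $b_B:=\fa^*(g_Bf)F_B$ we have
\[
[\cI,\fa^*(f)]=\ep^3\int b_B\,dB-\ep^3\fa^*\big((v_{\rm sr}*\rho)f\big).
\]
The last term is negligible. We use the seminorm $|b|_\Psi^2:=\langle b^*b+bb^*\rangle$. Since $b_B^*=\fa(g_Bf)F_B-\fa(g_B^2f)$,
\[
|b_B|_\Psi^2\lesssim\|g_Bf\|^2\langle F_B^2+N_B'\rangle .
\]
If $g_B$ and $g_{B'}$ have disjoint supports, then $b_B$ and $b_{B'}^*$ anticommute. So $b_B$ and $b_{B'}$ are orthogonal for this seminorm. Hence $|\int b_B\,dz|_\Psi^2\lesssim t^3\int|b_B|_\Psi^2\,dz$ for each $t$, and
\[
\Big|\int b_B\,dB\Big|_\Psi\lesssim\int_1^\infty\|\omega_tf\|\frac{dt}t,\qquad
\omega_t^2:=t^{-5}\int g_B^2\,\langle F_B^2+N_B'\rangle\,dz .
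\]

The function $\omega_t$ is radial. So we may replace $g_B^2$ by its spherical average, which is $\lesssim t^2(r+t)^{-2}1_{|z|\le r+t}$. By Lemma \ref{corr}, $\tr1_{r\le R}\gamma\lessapprox\min(R^{3/2},Z)\le R/\ep$ for $R\ge1$. Therefore
\[
\jr\,\omega_t^2\lessapprox t^{-4}\int\Delta_B\,dz+\ep^{-1}.
\]
For $t\ge\ep^{-6}$ we use instead $F_B^2+N_B'\lesssim Z(N_B+\rho_B)$, which gives $\jr\,\omega_t^2\lesssim Z^2/t$. The Schwarz inequality in $t$ and \eqref{apri} now give the bound $\tO(\ep^{2+\alpha/2})\|\jr^{-1/2}f\|$.

\emph{The second moment.} The function $\cM$ is Lipschitz in each $x_j$, with a bounded constant. Apply \eqref{ims} in each variable with $\omega=\exp(\ep^{3/2}\cM)$. This gives $\langle\omega\Psi,(H-e_N)\omega\Psi\rangle\lesssim\|\omega\Psi\|^2$. By \eqref{ons}, $\|\omega\Psi\|\lesssim1$. So $\cM\lessapprox\ep^{-3/2}$ outside an event of probability $Z^{-100}$, which we may ignore.

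We have $N_B\le N_{B'}$ whenever $4t\le t'\le8t$ and $|z'-z|\le t$. These $B'$ form a set of measure $\asymp1/t$, and $\rho_{B'}\lesssim t/\ep$. Hence
\begin{equation}\label{supN}
N_B/t\lesssim\ep^{-1}+\cM\lessapprox\ep^{-3/2}\quad\text{for all }B .
\end{equation}

Write $H=h_j+H^{(j)}+U_j$, where $H^{(j)}\ge e_N$ is the Hamiltonian of the other particles and
\[
U_j=\ep^3\int g_B(x_j)\big(F_B-g_B(x_j)\big)dB-\ep^3v_{\rm sr}*\rho\,(x_j).
\]
Since $h_j$ commutes with $H^{(j)}$, the eigenvalue equation gives $\|(h_j)_+\Psi\|\le\|U_j\Psi\|$. Radii $t\ge\ep^{-6}$ contribute $O(\ep^6)$ to $U_j$. For the other radii we use the Schwarz inequality:
\[
\sum_jU_j^2\lessapprox\ep^3+\ep^6\int t^{-1}\sum_jg_B(x_j)\big(F_B-g_B(x_j)\big)^2dB .
\]
For $t\ge1/\ep$ the inner sum is at most $2N_B(F_B^2+1)$. By \eqref{apri}, $\langle F_B^2\rangle$ has integral $O(\ep^{-2})$ over this range. For $t\le1/\ep$ the inner sum is at most $2N_B$ times the non-negative quantity
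\[
N_B^2-N_B'+\rho_B^2=F_B^2-N_B'+2\rho_BN_B .
\]
Its expectation has integral $\tO(\ep^{-2})$ over this range. Together with \eqref{supN} this gives $\tO(\ep^{6-3/2-2})$.
\end{proof}

\subsection{The Derivative of the Energy}

First we show that
\begin{equation}\label{aff}
A_Z:=e_Z-e_{Z+1}\lesssim\ep^3 .
\end{equation}
(For Schr\"odinger atoms a better bound is proved in \cite{SeSS}.) Let $\Psi$ be a ground state with $Z+1$ particles. Let $f$ be a normalized eigenfunction of $h$ with eigenvalue $\lambda\in[-A_Z/2,0)$. Then
\[
(H-e_{Z+1}+\lambda)\fa(f)\Psi=[\cI,\fa(f)]\Psi .
\]
By Lemma \ref{fluc} and \eqref{bar2}, $\|\fa(f)\Psi\|\lesssim\eta/(\ell A_Z)$. By \eqref{size} and \eqref{count}, there are $\gtrsim\ep^{-2}$ eigenfunctions with $\ell\asymp1/\ep$ and $-C\ep^3\le\lambda\le-\ep^3$. If $A_Z\ge2C\ep^3$, they are all less than half occupied. Then $\langle\cK\rangle\gtrsim\ep$, contrary to \eqref{apri}.

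From now on $\Psi$ is a ground state with $Z$ particles. Put
\[
Y:=\big(P^\perp\gamma P^\perp+P(1-\gamma)P\big)^{1/2}.
\]
This operator commutes with $P$, and $(\gamma-P)^2\le Y^2$ and $\tr Y|h|Y=\langle\cK\rangle$. We claim that in each channel, for $e\ge2A_Z$,
\begin{equation}\label{occ}
\|Y1(e<h\le2e)\|\lesssim\frac\eta e\min(1,\ell^{-1}+\sqrt e),\qquad \|Y1(h<-e)\|\lesssim\frac\eta{e\ell}.
\end{equation}
Indeed, for $f$ in the range of the first projection, $\|Yf\|=\|\fa(f)\Psi\|$ and
\[
\fa(f)\Psi=\int_0^\infty\exp(-t(H-e_Z))\,[\cI,\fa(\exp(-th)f)]\Psi\,dt .
\]
Now use $e_{Z-1}\ge e_Z$, Lemma \ref{fluc}, and \eqref{bar2}. The second bound follows in the same way with $\fa^*(\exp(th)f)$, since $H-e_Z\ge-A_Z$ for $Z+1$ particles.

\begin{lemma}\label{deriv}
One has $|\tr W(\gamma-P)|\lessapprox\kappa^{-1/2}\sigma^{-5/4}\ep^{2+\alpha/20}$.
\end{lemma}

\begin{proof}
For $\ell\ge C/\ep$ we have $P=0$, and $W\le T^2\lesssim h^2+\ep^2h$ by \eqref{bar1}. These channels contribute $\tO(\ep^{5/2})$.

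In each remaining channel put $e_0=\max(\eta/\ell,C\ep^3)\ge2A_Z$ and $e_j=2^je_0$. Let
\[
E_0=1(|h|\le e_0),\quad E_j=1(e_{j-1}<|h|\le e_j),\quad E_j^-=E_jP,\quad E_j^+=E_jP^\perp .
\]
Choose $J$ with $e_J\asymp\ell^{-2}$ and $h\ge-e_J$. By Lemmas \ref{nuc} and \ref{dos},
\begin{equation}\label{fac}
W^{1/2}=B_1h_++B_2V,\qquad\|B_i\|\lesssim\sigma^{-1/2},\qquad \|VE_j\|_2^2\lessapprox e_j/\ell\quad(j\le J).
\end{equation}
We write $\sum_{\rm ch}$ for the sum over these channels. Note that $\sum_{\rm ch}\ell^{-2}\lessapprox1$.

\emph{Diagonal blocks.} The parts of $\gamma-P$ that commute with $P$ contribute at most $\sum_{\rm ch}\|W^{1/2}Y\|_2^2$. By \eqref{bar2}, $\|V1(h>e_J)Y\|_2\lesssim\|h_+Y\|_2$. So \eqref{occ} and \eqref{fac} give
\[
\sigma\|W^{1/2}Y\|_2^2\lessapprox\|h_+Y\|_2^2+\Big(\sum_{j=1}^J\sqrt{\frac{e_j}\ell}\,\frac\eta{e_j\ell}\Big)^2+\|VE_0Y\|_2^2 .
\]
The first term sums to $\tO(\ep^{5/2})$. The second is $O(\eta\ell^{-2})$.

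For the third we use Lemma \ref{gap} with $\theta=\ep^{\alpha/10}$. Each exceptional $\ell$ contributes $\tO(e_0)$, in total $\tO(\eta+\theta\ep^2)$. The other channels contribute $\lesssim\theta^{-9}\ep\langle\cK\rangle\lesssim\theta\ep^2$. Thus
\begin{equation}\label{diag}
\sum_{\rm ch}\|W^{1/2}Y\|_2^2\lessapprox\sigma^{-1}\ep^{2+\alpha/10}.
\end{equation}

\emph{Off-diagonal blocks.} We have to bound $\sum_{\rm ch}\sum_{j\le J}|\tr E_j^-WP^\perp(\gamma-P)|$. The term $j=0$ is at most $\|W^{1/2}E_0^-\|_2\|W^{1/2}Y\|_2$. Since $\sum_{\rm ch}e_0/\ell\lessapprox\ep^2$, \eqref{diag} bounds the sum of these terms by $\tO(\sigma^{-1}\ep^{2+\alpha/20})$.

Let $j\ge1$. By \eqref{known}, $E_j^-$ has rank $O(e_j^{-1/2})$. So
\[
\|VE_j^-\|_1\lessapprox e_j^{1/4}\ell^{-1/2}\lesssim\ell^{-1}.
\]
We insert $P^\perp=\sum_kE_k^+$. The $k$-th term is at most
\[
t_{jk}:=\|E_k^+WE_j^-\|_1\,\|E_k^+(\gamma-P)E_j^-\| .
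\]
For $k\le J$, \eqref{occ} and \eqref{fac} give
\[
t_{jk}\lessapprox\sigma^{-1}\,\frac{e_k+\sqrt{e_je_k}}{\ell}\cdot\frac\eta{\ell\max(e_j,e_k)}\lesssim\sigma^{-1}\eta\ell^{-2}.
\]

For $k>J$ the second factor in $t_{jk}$ is $\lesssim\eta\min(1,\sqrt{e_k})/e_k$. Suppose first that $l\ge1$. Write $W=T^{1/2}\cdot T^{1/2}S_1(\phi+h)$. These channels are subcritical, so $T\lesssim h+C\ell^{-2}$ and $\|E_k^+T^{1/2}\|\lesssim\sqrt{e_k}$. For $u$ in the range of $P$, Lemma \ref{nuc} gives $\|T^{1/2}S_1(\phi+h)u\|\lesssim\ell^{-1}\|Vu\|$. Hence
\[
t_{jk}\lessapprox\eta\ell^{-2}\min(1,e_k^{-1/2}).
\]
If $l=0$, Lemma \ref{nuc} and \eqref{known} give $\|E_k^+W^{1/2}\|\lesssim\min(\sigma^{-1/2}e_k,(\kappa\sigma)^{-1}e_k^{1/2})$. Taking the geometric mean, we get $t_{jk}\lessapprox\kappa^{-1/2}\sigma^{-5/4}\eta\,e_k^{-1/4}$.

Summation over $j$, $k$, and the channels yields $\tO(\kappa^{-1/2}\sigma^{-5/4}\eta)$.
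\end{proof}

\subsection{The Short-Range Repulsion and the End of the Proof}

\begin{lemma}\label{short}
One has $\big\langle\sum_{i<j}v_{\rm sr}(x_i-x_j)\big\rangle\lessapprox\ep^{-3/4}$.
\end{lemma}

\begin{proof}
Lemmas \ref{nuc}, \ref{corr}, and \ref{fluc} give $\tr\min(p^4,1)\gamma\lesssim\tr(h^2+\phi_*^2)\gamma\lessapprox1$.

We split the two-particle space according to the smaller of the two momenta. It is either at most $\ep^{3/4}$, or in a dyadic shell $(k/2,k]$ with $\ep^{3/4}\le k\le1$, or larger than $1$. Since $v_{\rm sr}\ge0$, we may treat these parts separately, at the cost of a logarithm.

By the Pauli principle, particles with $|p|\le k$ have density $O(k^3)$ in every state. So the first part contributes $O(\ep^{9/4}Z)$. A shell contributes $\lesssim k^3\tr1(|p|>k/2)\gamma\lessapprox1/k$. Both are $\tO(\ep^{-3/4})$.

Interpolation between Kato's inequalities in the two variables gives $|x_1-x_2|^{-1}\lesssim|p_1|^{1/2}|p_2|^{1/2}$. So the last part is $\lesssim\langle\sum_{i\ne j}B_iB_j\rangle$, where $B=|p|^{1/2}1(|p|>1)$. This expression is monotone in the operator $B\ge0$.

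By \eqref{known} and Lemmas \ref{nuc} and \ref{dos}, $B\lessapprox|h|+\ep^3$. With $P'=1(h\le-\ep^3)$ it follows that $B\lessapprox P'BP'+h_++\ep^3$. Here $\tr BP'\lesssim\tr(h^2+\phi_*^2)P'\lessapprox1$. The last part is therefore
\[
\lessapprox\Big\langle\Big(1+\sum_j(h_j)_+\Big)^2\Big\rangle\lesssim1+Z\tr h_+^2\gamma\lessapprox\ep^{-1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The statement on \eqref{defect} is contained in Lemma \ref{qd}.

Fix $Z$. The function $e_Z$ is continuous at $\kappa=0$ by the usual non-relativistic limit. It is locally Lipschitz on $(0,\kappa_c)$, because there the first two derivatives of $T$ in $\kappa^2$ are locally bounded by a multiple of $h+C$. At points of differentiability, the variational principle for the many-particle energy and for $\tr h_-$ gives
\[
\partial e_Z/\partial\kappa^2=-\tfrac12\tr W(\gamma-P).
\]
The bound in Lemma \ref{deriv} is integrable over $(0,\kappa_c)$. So, on any interval $[0,\kappa_1]$ on which \eqref{hyp} holds,
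\begin{equation}\label{fin}
|e_Z(\kappa)-e_Z(0)|\lessapprox\ep^{2+\alpha/20}.
\end{equation}
By Lemma \ref{upper}, \eqref{hyp} holds at $\kappa=0$ with the margin $\ep^{1+\alpha}$, which is much larger than the right side of \eqref{fin}. By continuity, \eqref{hyp} and \eqref{fin} hold for all $\kappa<\kappa_c$.

Restoring $v_{\rm sr}$ can only raise the energy. By Lemma \ref{short} it does so by $\tO(\ep^{9/4})$, also for $\kappa=0$. Hence
\[
Z^{-2}\big(E^C_\kappa(Z)-E^S(Z)\big)=\tr(h_{0,\ep})_--\tr(h_{\kappa,\ep})_-+\tO(\ep^{2+\alpha/20}).
\]
Theorem \ref{shift}, multiplied by the number $q$ of spin states, now gives \eqref{eq:main} with any $\delta<\alpha/60$.
\end{proof}

\end{document}
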